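\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde\psi}
\DeclareMathOperator{\osc}{osc}

\title{Vanishing and rigidity of steady Navier--Stokes flows\\
in a slab under optimal growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Pan, Zhang and Zhao proved that a steady Navier--Stokes flow in
$\R^2\times[0,1]$ with no-slip walls and finite Dirichlet integral is zero. Bang, Gui,
Wang and Xie allowed the Dirichlet integral over a cylinder of radius $R$ to be
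$o(R^\alpha)$ for some $\alpha\in(0,1)$, and asked for the optimal exponent. We show that
it is $2$. More precisely, if the mean of $|u|^2$ over a sequence of large annuli is below
a fixed constant, then $u$ is a Poiseuille flow, and if this mean tends to zero, then
$u=0$ (Theorem \ref{th1}). No symmetry or boundedness is assumed.

The same rigidity holds around every Poiseuille flow below the energy stability threshold
(Theorem \ref{th2}). As a consequence, a bounded solution whose speed is at most
$\beta<\pi$ outside a set of density zero is a Poiseuille flow (Theorem \ref{th3}).
\end{abstract}

\section{Introduction}

This paper concerns Liouville properties of steady viscous flow between two parallel walls,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&(u\cdot\na)u+\na p-\Delta u=0,\quad \na\cdot u=0 &&\text{in } S=\R^2\times(0,1),\\
&u=0&&\text{on }\p S.
\end{aligned}\right.
\end{equation}
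By a solution we mean a pair $(u,p)$ that is smooth on $\overline S$. No global bound is
implied. We write $x=(x',z)$ with $x'\in\R^2$, and
\[
\Om_R=\{|x'|<R\}\times(0,1),\qquad \Om_{s,t}=\{s<|x'|<t\}\times(0,1).
\]
The basic nonzero solutions are the Poiseuille flows
\[
U_a=(\chi(z)a,0),\qquad p=-12\,a\cdot x',\qquad \chi(z)=6z(1-z),\qquad a\in\R^2.
\]
The flow $U_a$ has flux $\int_0^1\chi a\,dz=a$ and maximal speed $\frac32|a|$, and
\begin{equation}\label{pois}
\int_{\Om_R}|\na U_a|^2dx=12\pi|a|^2R^2,\qquad
\int_{\Om_R}|U_a|^2dx=\tfrac65\pi|a|^2R^2 .
\end{equation}
This suggests the following question.

\medskip
\centerline{\it Must a solution whose energy grows more slowly than in \eqref{pois} be zero?}
\medskip

Solutions with finite Dirichlet integral, or D-solutions, go back to Leray \cite{Le}. Their
Liouville problem was solved in $\R^2$ by Gilbarg and Weinberger \cite{GW} and is open in
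$\R^3$; see \cite[Section X.9]{Ga}. For the slab, Pileckas \cite{Pi} and Pileckas and
Specovius-Neugebauer \cite{PS} found the asymptotics of solutions in weighted spaces.
Carrillo, Pan, Zhang and Zhao \cite[Theorem 1.1]{CPZZ} proved that a bounded solution of
\eqref{NS} with $\na u\in L^2(S)$ is zero. Tsai \cite[Theorem 1.4]{Ts} reached the same
conclusion under either of two decay conditions on the annuli $\Om_{R,LR}$. Each of them
forces $\|u\|_{L^q(\Om_{R,LR})}\to0$ along a sequence of radii, for some $q\in[2,3]$.

The best earlier result that we know for general flows with growing energy is due to Bang,
Gui, Wang and Xie \cite[Theorem 1.2]{BGWX}. It states that for some absolute
$\alpha\in(0,1)$,
\begin{equation}\label{alpha}
\liminf_{R\to\infty}R^{-\alpha}\int_{\Om_R}|\na u|^2dx=0\quad\Longrightarrow\quad u\equiv0 .
\end{equation}
Their exponent depends on the norm of a Bogovski\u\i{} operator, and they ask for its optimal
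value in \cite[Remark 1.6]{BGWX}. For axially symmetric flows, a class that contains no
nonzero $U_a$, they obtain the exponent $4$. Related results for power law fluids are in
\cite{HL}.

Our first theorem answers both questions.

\begin{theorem}\label{th1}
For each $L>1$ there is $\ve_0=\ve_0(L)>0$ such that every solution of \eqref{NS} with
\begin{equation}\label{hyp1}
\liminf_{R\to\infty}\frac1{R^2}\int_{\Om_{R,LR}}|u|^2dx<\ve_0
\end{equation}
is a Poiseuille flow. If the lower limit in \eqref{hyp1} is zero, then $u\equiv0$. In
particular,
\begin{equation}\label{two}
\liminf_{R\to\infty}\frac1{R^2}\int_{\Om_R}|\na u|^2dx=0\quad\Longrightarrow\quad u\equiv0.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{pois}, the exponent $2$ in \eqref{two} cannot be increased, and the value $0$ of
the lower limit cannot be replaced by any positive bound. The theorem also describes what
happens at the critical rate: there is an absolute $c>0$ such that every solution other
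than a Poiseuille flow has $\int_{\Om_R}|\na u|^2\ge cR^2$ for all large $R$.
\end{remark}

\begin{remark}
Theorem \ref{th1} contains \cite[Theorem 1.1]{CPZZ}, \cite[Theorem 1.4]{Ts} and
\eqref{alpha}. It also shows that $u\equiv0$ if $u\in L^q(S)$ for some $2\le q<\infty$, or
if $u\to0$ as $|x'|\to\infty$ with no rate. In the latter case, \cite[Theorem 1.4]{CPZZ}
and \cite[Theorems 1.1, 1.2]{BGWX} need axial symmetry or a decay rate for the radial
velocity.
\end{remark}

Next we replace the state of rest by a Poiseuille flow that need not be small. Define the
energy stability threshold $a_*$ by
\begin{equation}\label{astar}
\frac1{a_*}=\sup\left\{\frac{\left|\int_S\chi_z\,w_1w_3\,dx\right|}{\int_S|\na w|^2dx}\ :\
0\ne w\in H^1_0(S;\R^3),\ \na\cdot w=0\right\},
\end{equation}
where $\chi_z=d\chi/dz$. Since $|\chi_z|\le6$, $|w_1w_3|\le\frac12|w|^2$ and
$\pi\|w\|_{L^2}\le\|\p_zw\|_{L^2}$, we have $a_*\ge\pi^2/3$.

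\begin{theorem}\label{th2}
Let $|a|<a_*$ and $L>1$. There is $\ve=\ve(|a|,L)>0$ such that every solution of
\eqref{NS} with
\begin{equation}\label{hyp2}
\liminf_{R\to\infty}\frac1{R^2}\int_{\Om_{R,LR}}|u-U_a|^2dx<\ve
\end{equation}
is a Poiseuille flow. If the lower limit in \eqref{hyp2} is zero, then $u=U_a$.
\end{theorem}

\begin{remark}
Nazarov and Pileckas \cite{NP} and Li and Han \cite{LH} allow a small force, and prove
uniqueness for small flux in the class $u-U_a\in H^1(S)$. In the unforced case, Theorem
\ref{th2} allows the energy of $u-U_a$ to be $o(R^2)$, which is again optimal. The
classical numerical value $49.6$ of the critical Reynolds number \cite{Bu,JC} corresponds
to $a_*\approx66$. We do not use this value.
\end{remark}

It is conjectured that all bounded solutions of \eqref{NS} are Poiseuille flows. This was
proved in \cite[Theorem 1.3]{BGWX} when $\|u\|_{L^\infty(S)}<\pi$. Our last theorem shows
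that the bound may fail on a set of density zero.

\begin{theorem}\label{th3}
Let $u$ be a bounded solution of \eqref{NS}. Suppose that for some $\beta\in(0,\pi)$,
\begin{equation}\label{hyp3}
\liminf_{R\to\infty}\frac1{R^2}\,\big|\{x\in\Om_R:\ |u(x)|>\beta\}\big|=0 .
\end{equation}
Then $u$ is a Poiseuille flow. In particular, every solution with
$\limsup_{|x'|\to\infty}|u|<\pi$ is a Poiseuille flow.
\end{theorem}

\begin{remark}
We do not prove the conjecture itself. For a recent large flux result on axially symmetric
flows in a pipe, see \cite{SWX}. The constants $\ve_0$ and $\ve$ come from a compactness
argument and are not explicit.
\end{remark}

We now describe the proofs. The guiding picture is the Hele-Shaw approximation: on large
horizontal scales, the stream function $\psi$ of the vertically averaged velocity is nearly
harmonic, and linear $\psi$ corresponds to Poiseuille flow. We prove that if $u$ is close
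in the mean to a Poiseuille flow on $\Om_R$, then it is closer to another one on
$\Om_{\theta R}$. Iteration gives Theorems \ref{th1} and \ref{th2}. This scheme is that of
Avellaneda and Lin \cite{AL}. It was applied to stationary flows over rough boundaries by
Higaki, Prange and Zhuge \cite{HPZ}.

The main work is an energy inequality that tolerates the nonlinearity at the critical rate
$R^2$ (Proposition \ref{key}). We remove the pressure by cutting off a potential of the
velocity, as in the classical construction of Leray and Hopf. The convection term then
contains $\psi/R$. Its supremum is not controlled by the mean energy, because $H^1$ does
not embed in $L^\infty$ in the plane. We therefore first work on annuli of unit width, as
in the Saint-Venant estimates of \cite{LS,BGWX}. There the oscillation of $\psi$ is
controlled as in the Courant--Lebesgue lemma. We then interpolate with a trivial bound, so
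that the estimate can be averaged over the radius.

\medskip\noindent{\bf Notation.}
For a vector field we write $v=(v',v_3)$. The horizontal gradient is $\na'$, and
$\na^\perp=(-\p_2,\p_1)$. The disc of radius $R$ about $0\in\R^2$ is $B_R$, and
$A_{s,t}=\{s<|x'|<t\}\subset\R^2$. The Poincar\'e inequality
$\pi\|v(x',\cdot)\|_{L^2(0,1)}\le\|\p_zv(x',\cdot)\|_{L^2(0,1)}$, for $v$ vanishing on
$\p S$, is used without comment. Theorems \ref{th1} and \ref{th2} are proved in Section 2,
and Theorem \ref{th3} in Section 3. A routine local estimate is left to the Appendix.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Fix $L>1$ and $0<M<M_1<a_*$. In this section and in the Appendix, constants depend only on
$L$, $M$ and $M_1$. Let $u$ be a solution, let $|b|\le M_1$, and put $v=u-U_b$. Then $v$ is
divergence free, vanishes on $\p S$, and satisfies
\begin{equation}\label{veq}
-\Delta v+(u\cdot\na)v+\chi_zv_3\,(b,0)+\na q=0,\qquad q=p+12\,b\cdot x'.
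\end{equation}
We set $E(r)=\int_{\Om_r}|\na v|^2dx$. By \eqref{astar} and a rotation about the $z$ axis,
every divergence free $w\in H^1_0(S;\R^3)$ satisfies
\begin{equation}\label{coer}
\Big(1-\frac{M_1}{a_*}\Big)\int_S|\na w|^2dx\le\int_S\big(|\na w|^2+\chi_zw_3\,b\cdot w'\big)dx .
\end{equation}

\subsection{The stream function and a divergence free cut-off}

The averaged velocity $m(x')=\int_0^1v'(x',z)\,dz$ is divergence free in $\R^2$, because
$v_3=0$ on $\p S$. Hence $m=\na^\perp\psi$ for a smooth function $\psi$, which we call the
stream function of $v$. Let $\bar\psi(r)$ be the mean of $\psi$ over the circle $|x'|=r$,
and put
\[
\tp=\psi-\bar\psi(|x'|),\qquad g(x')=\|v(x',\cdot)\|_{L^2(0,1)} .
\]
We have $|\na\psi|=|m|\le g$. Wirtinger's inequality on circles, and the minimizing
property of the mean, give
\begin{equation}\label{wirt}
\|\tp\|_{L^2(A_{s,t})}\le t\,\|v\|_{L^2(\Om_{s,t})},\qquad
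\|\tp\|_{L^2(A_{s,t})}\le\|\psi-c\|_{L^2(A_{s,t})}\quad(c\in\R).
\end{equation}
Define also
\[
W(x',z)=\int_0^z\big(v'(x',\tau)-\chi(\tau)m(x')\big)d\tau .
\]
Since $\int_0^1\chi=1$, the field $W$ vanishes on $\p S$. Moreover,
\begin{equation}\label{Wb}
|W|\le Cg,\qquad |\na'W|\le C\|\na'v(x',\cdot)\|_{L^2(0,1)} .
\end{equation}

\begin{lemma}\label{cut}
Let $0<s<t$. Let $\phi\in C_c^\infty(\R^2)$ be radial, with $\na\phi$ supported in
$\overline{A_{s,t}}$ and $|\na\phi|+|\na^2\phi|\le\Lambda$. Put
\[
V_\phi=\big(\chi\,\tp\,\na^\perp\phi,\ -W\cdot\na\phi\big).
\]
Then $\phi v+V_\phi$ is divergence free and vanishes on $\p S$, and
\begin{equation}\label{Vb}
\|V_\phi\|_{H^1(S)}\le C\Lambda\big(\|\tp\|_{L^2(A_{s,t})}+\|\na v\|_{L^2(\Om_{s,t})}\big).
\end{equation}
\end{lemma}

\begin{proof}
Both $\chi$ and $W$ vanish on $\p S$. Since $\phi$ and $\bar\psi$ are radial,
$\na\tp\cdot\na^\perp\phi=\na\psi\cdot\na^\perp\phi=-m\cdot\na\phi$. Thus
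\[
\na\cdot V_\phi=-\chi\,m\cdot\na\phi-(v'-\chi m)\cdot\na\phi=-v'\cdot\na\phi=-\na\cdot(\phi v).
\]
The radial derivative of $\bar\psi$ is the circular mean of that of $\psi$, so
$\|\na\tp\|_{L^2(A_{s,t})}\le2\|m\|_{L^2(A_{s,t})}$. Now \eqref{Vb} follows from
\eqref{Wb} and $\p_zW=v'-\chi m$.
\end{proof}

The next lemma collects the nonlinear estimates on an annulus of unit width.

\begin{lemma}\label{thin}
For $r\ge2$ let $k=\int_{\Om_{r,r+1}}|v|^2dx$ and $D=\int_{\Om_{r,r+1}}|\na v|^2dx$. Then
\[
\int_{\Om_{r,r+1}}|v|^3dx\le Ck^{3/4}D^{3/4},\qquad
\int_{A_{r,r+1}}g^4dx'\le CkD,\qquad
\sup_{A_{r,r+1}}|\tp|\le Cr^{1/2}k^{1/4}D^{1/4}.
\]
\end{lemma}

\begin{proof}
Cut $A_{r,r+1}$ into $n=\lceil r\rceil$ congruent sectors $Q_j$. Let $\vartheta$ be the
polar angle. In the coordinates $(|x'|,r\vartheta)$, each sector is a rectangle with sides
$1$ and $2\pi r/n\in[\pi,2\pi]$. This change of coordinates and its inverse have uniformly
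bounded first derivatives. So the Sobolev type inequalities below hold with absolute
constants.

Let $k_j$ and $D_j$ be the integrals of $|v|^2$ and $|\na v|^2$ over $Q_j\times(0,1)$, and
put $\sigma_j=(k_jD_j)^{1/2}$. Then $k_j\le D_j$ and $\sum_j\sigma_j\le(kD)^{1/2}$. The
Gagliardo--Nirenberg inequality in three dimensions gives
\[
\|v\|_{L^3(Q_j\times(0,1))}\le C\sigma_j^{1/2}.
\]
The Minkowski inequality and the Ladyzhenskaya inequality in two dimensions give
\[
\|g\|^2_{L^4(Q_j)}\le\int_0^1\|v(\cdot,z)\|^2_{L^4(Q_j)}dz
\le C\int_0^1\|v(\cdot,z)\|_{L^2(Q_j)}\|v(\cdot,z)\|_{H^1(Q_j)}dz\le C\sigma_j .
\]
The first two claims follow, since $\sum_j\sigma_j^\nu\le(\sum_j\sigma_j)^\nu$ for
$\nu\ge1$. By Morrey's inequality,
$\osc_{Q_j}\psi\le C\|m\|_{L^3(Q_j)}\le C\sigma_j^{1/2}$. Therefore
\[
\sup_{A_{r,r+1}}|\tp|\le\osc_{A_{r,r+1}}\psi\le C\sum_j\sigma_j^{1/2}\le Cn^{1/2}(kD)^{1/4}.
\qedhere
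\]
\end{proof}

\subsection{Estimate of $\boldsymbol{\na v}$ by the stream function}

\begin{proposition}\label{key}
Let $s\ge2$ and $d=t-s\ge4$. Put
\[
E=E(t),\qquad K=\int_{\Om_{s,t}}|v|^2dx,\qquad H=\int_{A_{s,t}}\tp^2dx' .
\]
Then
\begin{equation}\label{keyeq}
E(s)\le C\left(\frac{H^{1/2}E^{1/2}}{d}+\frac H{d^2}
+\frac{t^{1/3}K^{1/2}E^{5/6}}{d}+\frac{(1+K^{1/3})E}{d}\right).
\end{equation}
\end{proposition}

\begin{proof}
For a bounded function $\phi(x')$ vanishing outside $B_t$, define
\[
I(\phi)=\int_S\phi\,\big(|\na v|^2+\chi_zv_3\,b\cdot v'\big)dx .
\]
This is linear in $\phi$, and
\begin{equation}\label{triv}
|I(\phi)|\le C\|\phi\|_{L^\infty}E .
\end{equation}
Fix a smooth nonincreasing $\gamma:\R\to[0,1]$ with $\gamma=1$ on $(-\infty,0]$ and
$\gamma=0$ on $[1,\infty)$.

\medskip\noindent{\it Step 1. Cut-offs of unit width.}
For $s\le r\le t-1$ let $\phi_r(x')=\gamma(|x'|-r)$ and $V=V_{\phi_r}$. Let $k=k(r)$ and
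$D=D(r)$ be as in Lemma \ref{thin}, and let $h=h(r)=\int_{A_{r,r+1}}\tp^2dx'$. We test
\eqref{veq} with $\phi_rv+V$. The pressure drops out, and we obtain
\begin{align*}
I(\phi_r)={}&-\int_S\big((\na\phi_r\cdot\na)v\big)\cdot v
+\frac12\int_S|v|^2\,u\cdot\na\phi_r\\
&-\int_S\na v:\na V-\int_S\big((u\cdot\na)v\big)\cdot V-\int_S\chi_zv_3\,b\cdot V' .
\end{align*}
All integrands on the right vanish outside $\overline{\Om_{r,r+1}}$. Insert $u=U_b+v$. By
\eqref{Vb}, the terms that are quadratic in $(v,V)$ are bounded by $C(D+h^{1/2}D^{1/2})$.
For the cubic terms we use Lemma \ref{thin} and \eqref{Wb}:
\begin{align*}
\int_S|v|^3|\na\phi_r|&\le Ck^{3/4}D^{3/4},\\
\int_S|v||\na v||V'|&\le Ck^{1/2}D^{1/2}\sup_{A_{r,r+1}}|\tp|\le Ct^{1/2}k^{3/4}D^{3/4},\\
\int_S|v||\na v||V_3|&\le C\int_{A_{r,r+1}}g^2\,\|\na v(x',\cdot)\|_{L^2(0,1)}\,dx'\le Ck^{1/2}D .
\end{align*}
Hence
\[
I(\phi_r)\le C\big(D+h^{1/2}D^{1/2}+N\big),\qquad N=t^{1/2}k^{3/4}D^{3/4}+k^{1/2}D .
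\]
The quantity $N$ is homogeneous of degree $3/2$ in $(k,D)$, so we cannot yet integrate in
$r$. However, by \eqref{triv} we may replace $N$ with
$\min\{N,E\}\le E^{1/3}N^{2/3}$. This gives
\begin{equation}\label{step1}
I(\phi_r)\le C\Big(D+h^{1/2}D^{1/2}+E^{1/3}\big(t^{1/3}k^{1/2}D^{1/2}+k^{1/3}D^{2/3}\big)\Big).
\end{equation}

\medskip\noindent{\it Step 2. Averaging over the radius.}
Let
\[
\eta_0(r)=\gamma\Big(\frac{r-s}{d-1}\Big),\qquad \eta(x')=\eta_0(|x'|),\qquad
\lambda=-\frac{d}{dr}\eta_0^2 .
\]
Then $\lambda$ is supported in $[s,t-1]$, has integral $1$, and satisfies
$0\le\lambda\le C/d$. Put $\bar\phi=\int\lambda(r)\phi_r\,dr$. Since $\phi_r$ lies between
the indicator functions of $B_r$ and $B_{r+1}$,
\[
\eta_0^2(|x'|)\le\bar\phi(x')\le\eta_0^2(|x'|-1).
\]
So $|\bar\phi-\eta^2|\le C/d$, and \eqref{triv} gives $I(\eta^2)\le I(\bar\phi)+CE/d$. By
Fubini's theorem, the integrals of $D$, $k$ and $h$ over $r\in[s,t-1]$ are at most $E$, $K$
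and $H$, respectively. We multiply \eqref{step1} by $\lambda$, integrate, and use
H\"older's inequality to find
\begin{equation}\label{step2}
I(\eta^2)\le\frac Cd\Big(E+H^{1/2}E^{1/2}+t^{1/3}K^{1/2}E^{5/6}+K^{1/3}E\Big).
\end{equation}

\medskip\noindent{\it Step 3. Coercivity.}
The field $w=\eta v+V_\eta$ is admissible in \eqref{coer} and equals $v$ in $\Om_s$. We
have $|\na\eta|+|\na^2\eta|\le C/d$, so Lemma \ref{cut} gives
\[
\|w-\eta v\|_{L^2(S)}+\|\na w-\eta\na v\|_{L^2(S)}\le C\mu,\qquad
\mu=\frac{H^{1/2}+E^{1/2}}d .
\]
Expanding the right side of \eqref{coer}, we get
\[
\Big(1-\frac{M_1}{a_*}\Big)E(s)\le I(\eta^2)+C\big(\mu E^{1/2}+\mu^2\big).
\]
Together with \eqref{step2}, this proves \eqref{keyeq}.
\end{proof}

\subsection{Estimate of $\boldsymbol{\na v}$ by the $\boldsymbol{L^2}$ norm of $\boldsymbol{v}$}

We first need a crude bound. It is proved in the Appendix.

\begin{lemma}\label{local}
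If $t-s>4$ and $K=\int_{\Om_{s,t}}|v|^2dx$, then
$\int_{\Om_{s+2,t-2}}|\na v|^2dx\le C(K+K^3)$.
\end{lemma}

Proposition \ref{key} allows us to remove the cubic term, and to control the whole cylinder.

\begin{proposition}\label{cacc}
There are constants $C_0$ and $R_1$ such that, if $R\ge R_1$ and
$K:=\int_{\Om_{R,LR}}|v|^2dx\le R^2$, then $E(R)\le C_0K$.
\end{proposition}

\begin{proof}
Throughout, $R$ is large. Let $s_0=R+2$ and $T=LR-2$. Suppose that $s_0\le s<t\le T$ and
$d=t-s\ge R^{3/4}$. In \eqref{keyeq} we have $H\le L^2R^2K$ by \eqref{wirt}, and also
$K^{1/3}\le R^{2/3}$. Hence
\[
E(s)\le C\Big(\frac Rd\,K^{1/2}E(t)^{1/2}+\frac{R^2}{d^2}\,K
+\frac Rd\,K^{1/6}E(t)^{5/6}+R^{-1/12}E(t)\Big).
\]
Since $R/d\ge1/(L-1)$, Young's inequality gives
\begin{equation}\label{young}
E(s)\le2^{-17}E(t)+C(R/d)^6K .
\end{equation}
Take $s=s_0$ and $t=T$ to get $E(s_0)\le\frac12E(T)+CK$. Lemma \ref{local} gives
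$E(T)\le E(s_0)+CR^4K$. These two inequalities imply
\begin{equation}\label{crude}
E(T)\le CR^4K .
\end{equation}

Now let $s$ be a maximum point of $J(r)=(T-r)^{16}E(r)$ on $[s_0,T]$. If
$T-s\le2R^{3/4}$, then \eqref{crude} gives $J(s)\le CR^{16}K$. Otherwise we apply
\eqref{young} with $t=(s+T)/2$ and $d=(T-s)/2$, and obtain
\[
J(s)\le\tfrac12J(t)+Cd^{10}R^6K\le\tfrac12J(s)+CR^{16}K .
\]
In both cases $J(s_0)\le J(s)\le CR^{16}K$. Since $T-s_0\ge(L-1)R/2$, we conclude that
$E(R)\le E(s_0)\le CK$.
\end{proof}

\subsection{Decay of the distance to Poiseuille flows}

For a solution $u$, define
\[
\Phi(R,b)=\frac1{R^2}\int_{\Om_R}|\na(u-U_b)|^2dx .
\]

\begin{proposition}\label{decay}
There are constants $\theta\in(0,\frac18]$, $\ve_1>0$ and $R_0\ge1$ with the following
property. If $u$ is a solution, $|b|\le M$, $R\ge R_0$ and $\Phi(R,b)\le\ve_1$, then there
is $\tilde b\in\R^2$ such that
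\begin{equation}\label{dec}
|\tilde b-b|\le\Phi(R,b)^{1/2},\qquad \Phi(\theta R,\tilde b)\le\tfrac14\Phi(R,b).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. The stream function is almost harmonic.}
Let $\zeta\in C_c^\infty(B_R)$. We test \eqref{veq} with the divergence free field
$\Xi=(\chi\na^\perp\zeta,0)$. Since $\chi_{zz}=-12$ and $v=0$ on $\p S$,
\[
\int_S\p_zv\cdot\p_z\Xi\,dx=12\int_{\R^2}m\cdot\na^\perp\zeta\,dx'
=12\int_{\R^2}\na\psi\cdot\na\zeta\,dx' .
\]
The other linear terms are
\[
\int_S\na'v:\na'\Xi,\qquad
\int_S\big((U_b\cdot\na)v\big)\cdot\Xi=-\int_Sv\cdot(\chi\,b\cdot\na')\Xi,
\]
and, using $\p_zv_3=-\na'\cdot v'$,
\[
\int_S\chi\chi_zv_3\,b\cdot\na^\perp\zeta
=\frac12\int_S\chi^2(\na'\cdot v')\,b\cdot\na^\perp\zeta
=-\frac12\int_S\chi^2\,v'\cdot\na'(b\cdot\na^\perp\zeta).
\]
Each of these is at most $CE(R)^{1/2}\|\na^2\zeta\|_{L^2}$ in absolute value. The nonlinear
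term is at most $CE(R)\|\na\zeta\|_{L^\infty}$. Therefore
\begin{equation}\label{almost}
\Big|\int_{B_R}\na\psi\cdot\na\zeta\,dx'\Big|
\le C\Big(E(R)^{1/2}\|\na^2\zeta\|_{L^2}+E(R)\|\na\zeta\|_{L^\infty}\Big).
\end{equation}

\medskip\noindent{\it Step 2. Compactness.}
Let $\theta=\min\{\frac18,\frac1{8C_1}\}$, where $C_1$ is the constant in \eqref{G} below.
This constant does not depend on $\theta$ or on the sequence that we now choose. If no
$\ve_1$ and $R_0$ work, then there are solutions $u_n$, vectors $|b_n|\le M$ and radii
$R_n\to\infty$ such that
\[
\Phi_n:=E_n/R_n^2\to0,\qquad E_n:=\int_{\Om_{R_n}}|\na(u_n-U_{b_n})|^2dx,
\]
and \eqref{dec} fails for every $\tilde b$. In particular $E_n>0$, since otherwise
$\tilde b=b_n$ would do.

Let $\psi_n$ be the stream function of $u_n-U_{b_n}$ with mean zero on $B_{R_n}$, and put
\[
f_n(y)=E_n^{-1/2}\psi_n(R_ny),\qquad y\in B_1 .
\]
Then $\|\na f_n\|_{L^2(B_1)}\le1$. Along a subsequence, $f_n\to f$ weakly in $H^1(B_1)$ and
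strongly in $L^2(B_1)$. For $\xi\in C_c^\infty(B_1)$, take $\zeta=\xi(x'/R_n)$ in
\eqref{almost} to get
\[
\Big|\int_{B_1}\na f_n\cdot\na\xi\,dy\Big|
\le C\big(R_n^{-1}\|\na^2\xi\|_{L^2}+\Phi_n^{1/2}\|\na\xi\|_{L^\infty}\big)\to0 .
\]
So $f$ is harmonic, and $\|\na f\|_{L^2(B_1)}\le1$. Let $\ell(y)=f(0)+\na f(0)\cdot y$. The
mean value property and interior estimates give
\begin{equation}\label{harm}
|\na f(0)|\le1,\qquad \int_{B_{2\rho}}|f-\ell|^2dy\le C\rho^6\quad(0<\rho\le\tfrac14).
\end{equation}

\medskip\noindent{\it Step 3. The new Poiseuille flow.}
Put $\tilde b_n=b_n+\Phi_n^{1/2}\na^\perp f(0)$ and $\tilde v_n=u_n-U_{\tilde b_n}$. Then
$|\tilde b_n-b_n|\le\Phi_n^{1/2}$, and $|\tilde b_n|\le M_1$ for large $n$. By
\eqref{pois},
\[
\int_{\Om_{R_n}}\big(|\tilde v_n|^2+|\na\tilde v_n|^2\big)dx\le CE_n .
\]
Up to a constant, the stream function of $\tilde v_n$ is $E_n^{1/2}(f_n-\ell)(x'/R_n)$.
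Define
\[
G(\rho)=\limsup_{n\to\infty}\frac1{E_n}\int_{\Om_{\rho R_n}}|\na\tilde v_n|^2dx,
\qquad 0<\rho\le1,
\]
so that $G\le C$.

Fix $\rho\le\frac14$, and apply Proposition \ref{key} to $\tilde v_n$ with $s=d=\rho R_n$
and $t=2\rho R_n$. By \eqref{wirt}, \eqref{harm} and the strong convergence of $f_n$,
\[
\frac{H}{d^2E_n}\le\frac1{\rho^2}\int_{B_{2\rho}}|f_n-\ell|^2dy\le C\rho^4+o(1).
\]
Since $K+E\le CE_n=CR_n^2\Phi_n$, the last two terms in \eqref{keyeq} are at most
$C\rho^{-1}(\Phi_n^{1/3}+R_n^{-1})E_n=o(E_n)$. Hence
\[
G(\rho)\le C\big(\rho^2G(2\rho)^{1/2}+\rho^4\big),\qquad 0<\rho\le\tfrac14 .
\]
Using $G\le C$ on the right gives $G(\rho)\le C\rho^2$ for $\rho\le\frac14$. Inserting this
bound on the right in turn gives
\begin{equation}\label{G}
G(\rho)\le C_1\rho^3,\qquad 0<\rho\le\tfrac18 .
\end{equation}
Thus $\theta^{-2}G(\theta)\le\frac18$. So \eqref{dec} holds for $u_n$ with
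$\tilde b=\tilde b_n$ when $n$ is large, which is a contradiction.
\end{proof}

\subsection{Rigidity and vanishing of $\boldsymbol{u}$}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose $M$ and $M_1$, depending only on $|a|$, with $|a|<M<M_1<a_*$. Put
\[
\ve_2=\min\Big\{\ve_1,\frac{(M-|a|)^2}4\Big\},\qquad \ve=\min\{1,\ve_2/C_0\}.
\]
By \eqref{hyp2} and Proposition \ref{cacc}, there are radii $R_n\to\infty$ with
$\Phi(R_n,a)\le\ve_2$.

Fix $r\ge R_0$. For $n$ so large that $R_n\ge r$, let $j_n$ be the largest integer $j$ with
$\theta^jR_n\ge r$. Starting from $b_0=a$, we apply Proposition \ref{decay} repeatedly. It
yields vectors $b_1,\dots,b_{j_n}$, depending on $n$, with
\[
\Phi(\theta^jR_n,b_j)\le4^{-j}\ve_2,\qquad |b_j-b_{j-1}|\le2^{1-j}\ve_2^{1/2}.
\]
Each step is allowed, because $\theta^jR_n\ge R_0$ and $|b_j|\le|a|+2\ve_2^{1/2}\le M$.
Since $r\le\theta^{j_n}R_n<r/\theta$ and $j_n\to\infty$,
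\[
\int_{\Om_r}|\na(u-U_{b_{j_n}})|^2dx\le\frac{r^2}{\theta^2}\,4^{-j_n}\ve_2\to0 .
\]
Along a subsequence $b_{j_n}\to b$, and then $u=U_b$ in $\Om_r$. The vector
$b=\int_0^1u'(0,z)\,dz$ does not depend on $r$. Hence $u=U_b$ in $S$.

By \eqref{pois}, the lower limit in \eqref{hyp2} now equals
$\frac65\pi(L^2-1)|b-a|^2$. If it is zero, then $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first two assertions are the case $a=0$ of Theorem \ref{th2}. Then \eqref{two} follows
from $\int_{\Om_{R,2R}}|u|^2dx\le\pi^{-2}\int_{\Om_{2R}}|\na u|^2dx$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We use two known facts.
\begin{itemize}
\item[(i)] A solution of \eqref{NS} with $\|u\|_{L^\infty(S)}<\pi$ is a Poiseuille flow
\cite[Theorem 1.3]{BGWX}.
\item[(ii)] If $u$ is a bounded solution, then $\na p$ and all derivatives of $u$ and
$\na p$ are bounded on $S$. This follows by bootstrapping the local Stokes estimates of
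\cite[Sections IV.4, IV.5]{Ga}; see \cite[Lemma 2.3]{BGWX}.
\end{itemize}
We show that (i) forces the hypothesis of Theorem \ref{th2}. Let
$\Sigma=\{x\in S:|u(x)|>\beta\}$, and choose $R_n\to\infty$ with
$|\Sigma\cap\Om_{R_n}|=o(R_n^2)$.

\subsection{The flow is locally close to a Poiseuille flow at most points}

In this section put
\[
m(x')=\int_0^1u'\,dz,\qquad F(x')=m(x')+\frac1{12}\na'\int_0^1p\,dz,
\]
and
\[
\delta(x')=|F(x')|+\sup_z\big|u(x',z)-(\chi(z)m(x'),0)\big|
+\max\Big\{|m(x')|-\frac{2\beta}3,\,0\Big\}.
\]
The function $\delta$ is bounded, by (ii). The same expression vanishes identically for a
Poiseuille flow whose speed is at most $\beta$.

\begin{lemma}\label{most}
We have $\delta(R_n\,\cdot)\to0$ in $L^2(B_1)$.
\end{lemma}

\begin{proof}
Let $\tau>0$. We claim that there is an integer $j$ such that
\begin{equation}\label{good}
\big|\Sigma\cap\big((x'+B_j)\times(0,1)\big)\big|\le1/j\quad\Longrightarrow\quad\delta(x')\le\tau .
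\end{equation}
If not, then for each $j$ some point $x_j'$ violates \eqref{good}. Translate $x_j'$ to the
origin and subtract a constant from the pressure. By (ii), a subsequence of the translates
converges, locally uniformly with all derivatives, to a solution $u_\infty$. If
$|u_\infty|>\beta$ somewhere, then $\Sigma$ would contain a ball of fixed size at bounded
distance from $x_j'$ for infinitely many $j$, which is impossible. So $|u_\infty|\le\beta$,
and $u_\infty$ is a Poiseuille flow by (i). Then $\delta(x_j')\to0$ along the subsequence,
a contradiction.

By the theorems of Fubini and Chebyshev, the hypothesis of \eqref{good} fails on a subset
of $B_{R_n-j}$ of measure at most $\pi j^3|\Sigma\cap\Om_{R_n}|=o(R_n^2)$. Hence
$\delta(R_n\,\cdot)\to0$ in measure on $B_1$. Since $\delta$ is bounded, the lemma follows.
\end{proof}

\subsection{The rescaled limit and rigidity of $\boldsymbol{u}$}

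Let $m_n(y)=m(R_ny)$ and $F_n(y)=F(R_ny)$. Write $m_n=\na^\perp\psi_n$ with $\psi_n(0)=0$.
The functions $\psi_n$ are uniformly Lipschitz, so a subsequence converges uniformly on
$B_1$ to a Lipschitz function $\psi$. Since $m_n-F_n$ is a gradient,
\begin{equation}\label{curl}
\int_{B_1}\na\psi_n\cdot\na\xi\,dy=\int_{B_1}F_n\cdot\na^\perp\xi\,dy,
\qquad\xi\in C_c^\infty(B_1).
\end{equation}
By Lemma \ref{most}, $F_n\to0$ in $L^2(B_1)$. Hence $\psi$ is harmonic in $B_1$. Take
$\xi=\eta^2(\psi_n-\psi)$ in \eqref{curl}, where $\eta\in C_c^\infty(B_1)$ equals $1$ on
$B_{1/2}$. The gradient of this $\xi$ is bounded uniformly in $n$, so
\[
\int_{B_1}\eta^2|\na(\psi_n-\psi)|^2dy
\le C\big(\|F_n\|_{L^2(B_1)}+\|\psi_n-\psi\|_{L^\infty(B_1)}\big)\to0 .
\]
Thus $m_n\to m_\infty:=\na^\perp\psi$ in $L^2(B_{1/2})$. By Lemma \ref{most} again,
$|m_\infty|\le2\beta/3$ in $B_{1/2}$, and
\[
u(R_ny,z)\to(\chi(z)m_\infty(y),0)\quad\text{in }L^2(B_{1/2}\times(0,1)).
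\]
Put $a=m_\infty(0)$. Then $|a|<2\pi/3<\pi^2/3\le a_*$. Since $m_\infty$ is smooth in $B_1$,
for $0<\rho\le\frac14$ we have
\[
\lim_{n\to\infty}\frac1{(\rho R_n)^2}\int_{\Om_{2\rho R_n}}|u-U_a|^2dx
=\frac6{5\rho^2}\int_{B_{2\rho}}|m_\infty-a|^2dy\le C\rho^2 .
\]
For small $\rho$, this is less than the constant $\ve(|a|,2)$ of Theorem \ref{th2}. So $u$
is a Poiseuille flow.

Finally, if $\limsup_{|x'|\to\infty}|u|<\pi$, then $u$ is bounded, and $\Sigma$ is a
bounded set for some $\beta<\pi$. Thus \eqref{hyp3} holds. This proves Theorem \ref{th3}.
\qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

Here we prove Lemma \ref{local}. Fix $x_0'\in\R^2$, and put
\[
\omega_\rho=(x_0'+B_\rho)\times(0,1),\qquad X(\rho)=\int_{\omega_\rho}|\na v|^2dx,\qquad
\kappa=\int_{\omega_2}|v|^2dx .
\]
It is enough to show that
\begin{equation}\label{A1}
X(1)\le C(\kappa+\kappa^3).
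\end{equation}
Indeed, $A_{s+2,t-2}$ is covered by the unit discs centered at a maximal $1$-separated
subset of it. The doubled discs lie in $A_{s,t}$ and have bounded overlap. Summing
\eqref{A1} over these discs gives the lemma.

Let $1\le\rho<\sigma\le2$ and $l=\sigma-\rho$. Choose $\phi\in C_c^\infty(x_0'+B_\sigma)$
with $0\le\phi\le1$, $\phi=1$ on $x_0'+B_\rho$, and $|\na\phi|\le C/l$. The function
$v\cdot\na\phi=\na\cdot(\phi v)$ has mean zero on $\omega_\sigma$. This domain is convex,
has diameter less than $5$, and contains a ball of radius $\frac13$. So Bogovski\u\i's
formula (\cite{Bo}, \cite[Lemma III.3.1]{Ga}) gives one field
$Z\in W^{1,3}_0(\omega_\sigma)$ such that
\[
\na\cdot Z=v\cdot\na\phi,\qquad
\|\na Z\|_{L^\nu(\omega_\sigma)}\le\frac Cl\|v\|_{L^\nu(\omega_\sigma)}
\quad\text{for }\nu=2,3,
\]
with an absolute constant. Testing \eqref{veq} with $\phi v-Z$, we obtain
\begin{align*}
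\int\phi|\na v|^2={}&-\int\big((\na\phi\cdot\na)v\big)\cdot v+\frac12\int|v|^2u\cdot\na\phi
-\int\chi_zv_3\,b\cdot(\phi v'-Z')\\
&+\int\na v:\na Z-\int\big((u\cdot\na)Z\big)\cdot v .
\end{align*}
Insert $u=U_b+v$, and use the Gagliardo--Nirenberg inequality
$\int_{\omega_\sigma}|v|^3\le C\kappa^{3/4}X(\sigma)^{3/4}$. By Young's inequality,
\[
X(\rho)\le\frac Cl\Big(\kappa^{1/2}X(\sigma)^{1/2}+\kappa+\kappa^{3/4}X(\sigma)^{3/4}\Big)
\le\frac12X(\sigma)+\frac C{l^4}(\kappa+\kappa^3).
\]
Apply this with $\rho=2-(9/10)^i$ and $\sigma=2-(9/10)^{i+1}$ for $i=0,1,2,\dots$. Since
$X(2)<\infty$ and $\frac12(10/9)^4<1$, the resulting series converges, and \eqref{A1}
follows. \qed

\end{document}
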